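\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\ka}{\kappa}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Critical equations with conical singularities]
{Compactness and degree for critical elliptic equations
with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

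\keywords{Yamabe problem, conical singularities, Caffarelli-Kohn-Nirenberg
inequality, blow-up analysis, Leray-Schauder degree}
\subjclass[2020]{35J61, 35B33, 35B45, 53C18}

\begin{abstract}
We study the equation $-\Delta_gu+Vu=Ku^{p-1}$, $2<p\le2^*$, on manifolds with
finitely many cylindrical ends. It includes equations of
Caffarelli-Kohn-Nirenberg type with any number of poles and the Yamabe problem
on manifolds with conical points. The blow-up profiles of these problems are in
general unknown, and we show that they are not needed. Compactness is decided by
a symmetric matrix attached to the linear operator, and the Leray-Schauder
degree is the reduced Euler characteristic of the simplicial complex formed by
its negative definite principal submatrices. This gives compactness and
existence theorems for the conical Yamabe problem with arbitrary links, other
than the round sphere, in dimensions $3\le n\le24$, and in all higher dimensions
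if the Weyl tensor does not vanish. The metric has to approach its tangent cones
faster than an explicit rate, which is sharp. In contrast with the smooth case,
the degree can be any integer.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We are concerned with the equation
\begin{equation}\label{eq:main}
Lu:=-\Delta_gu+Vu=Ku^{p-1},\qquad u>0,\qquad u\in H^1(M),
\end{equation}
where $2<p\le2^*=2n/(n-2)$ and $(M,g)$ is a connected Riemannian manifold of
dimension $n\ge3$ without boundary, made of a compact part $M_0$ and of ends
$E_j=[0,\infty)\times Z_j$, $1\le j\le k$. The links $Z_j$ are closed and
connected. We write $t$ for the first coordinate on the ends and put $t=0$ on
$M_0$. The metric and $V$ are smooth, $K\in C^2(M)$ is positive, and on $E_j$
\begin{equation}\label{eq:decay}
g-(dt^2+h_j),\quad V-V_j,\quad K-K_j\quad\text{are }O(e^{-\tau_jt}),
\end{equation}
together with their derivatives (two of them for $K$). Here $h_j$ is a metric
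and $V_j$, $K_j>0$ are functions on $Z_j$. We assume that
\begin{equation}\label{eq:coercive}
Q(u,u):=\int_M|\n u|^2+Vu^2\ge c\,\|u\|_{H^1(M)}^2\quad\text{for some }c>0 .
\end{equation}
The lowest eigenvalue $\ka_j^2$ of $-\Delta_{h_j}+V_j$ is then positive. We
require
\begin{equation}\label{eq:rate}
\tau_j>2\ka_j>0 ,
\end{equation}
which is no restriction if the ends are exactly cylindrical.

Two problems lead to \eqref{eq:main}. The first is the equation of
Caffarelli-Kohn-Nirenberg type
\begin{equation}\label{eq:ckn}
-\Div(|x|^{-2\alpha}\n v)-\frac{\lambda}{|x|^{2(1+\alpha)}}\,v
=K(x)\frac{v^{p-1}}{|x|^{\beta p}}\quad\text{in }\R^n,
\end{equation}
with $p=2n/(n-2(1+\alpha-\beta))$. The substitution
$u=|x|^{(n-2-2\alpha)/2}v$, $t=\log|x|$ turns it into \eqref{eq:main} on
$\R\times\Sp^{n-1}$ with $V=\ka^2=\frac14(n-2-2\alpha)^2-\lambda$; weights with
several poles produce more ends. Let $\tilde K(x)=K(x/|x|^2)$. Felli and
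Schneider \cite{FS} assumed
\begin{equation}\label{eq:FS}
K,\tilde K\in C^2(\R^n),\quad\inf K>0,\quad \n K(0)=\n\tilde K(0)=0,\quad
\Delta K(0)\,\Delta\tilde K(0)\neq0,
\end{equation}
together with $\ka<1$, which is \eqref{eq:rate}, and $p>\max\{3,2/\ka\}$. They
showed that the solutions of \eqref{eq:ckn} form a compact set of degree
$-\frac12(\sgn\Delta K(0)+\sgn\Delta\tilde K(0))$. They needed two more
restrictions, which they singled out as the limits of their analysis. One is
$\ka\le(n-2)/2$, which makes the blow-up profile explicit; for large $\ka$ there
are non-radial profiles \cite{CW,FS1}. The other is $p<2^*$, which rules out
Aubin-Talenti bubbles.

The second is the Yamabe problem on a compact space with conical points, near
which the metric has the form $dr^2+r^2(h_j+O(r^{\tau_j}))$. Dividing it by
$r^2$ and setting $t=-\log r$ we arrive at \eqref{eq:main} with $p=2^*$, $K=1$
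and $V=c_nR_g$, where $c_n=\frac{n-2}{4(n-1)}$ and $R_g$ is the scalar
curvature. Condition \eqref{eq:coercive} says that the Yamabe constant is
positive, and each solution gives a metric $u^{4/(n-2)}g$ of constant scalar
curvature. Here both difficulties are present. The exponent is $2^*$, and the
\emph{profiles}, that is the positive $H^1$ solutions of the limit equation on
$\R\times Z_j$, are not known for a general link.

We shall see that only the linear operator matters. Let $\phi_j>0$ be the first
eigenfunction of $-\Delta_{h_j}+V_j$, normalized by
$2\ka_j\int_{Z_j}\phi_j^2=1$. For each $j$ there is a unique solution of
$LG_j=0$ such that, for some numbers $A_{lj}$,
\begin{equation}\label{eq:Gj}
G_j=\big(\delta_{lj}e^{\ka_lt}+A_{lj}e^{-\ka_lt}\big)\phi_l+o(e^{-\ka_lt})
\quad\text{on }E_l,\quad1\le l\le k .
\end{equation}
The \emph{mass matrix} $A$ is symmetric, and its entries off the diagonal are
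positive (Lemma \ref{l:linear}). In the Yamabe problem $A_{jj}$ plays the role
of the mass of the scalar flat metric $G_j^{4/(n-2)}g$, but it can have either
sign. For a nonempty set $S\subset\{1,\dots,k\}$ let $\lambda_S$ be the largest
eigenvalue of $A_S=(A_{jl})_{j,l\in S}$. By the Perron-Frobenius theorem it is
simple, and it is the only eigenvalue with a positive eigenvector. We call $A$
\emph{non-resonant} if $\lambda_S\ne0$ for all $S$, and we define the simplicial
complex
\[
\Sigma:=\{\emptyset\}\cup\{S:\ A_S\text{ is negative definite}\}.
\]

The data $(g,V,K,p)$ are called \emph{admissible} if
\eqref{eq:decay}--\eqref{eq:rate} and one of the following conditions hold.
\begin{itemize}
\item[(A)] $p<2^*$.
\item[(B)] $p=2^*$, $K=1$, $V=c_nR_g$. Moreover, either $n\le24$ and no link is
a round sphere, or $n\ge6$ and the Weyl tensors of $g$ and of the metrics
$dt^2+h_j$ vanish nowhere.
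\item[(C)] $n=3$, $p=6$, $V\le R_g/8$, and no link is a round sphere with
$V_j\equiv R_{h_j}/8$.
\end{itemize}
Data $(g_i,V_i,K_i,p_i)$ with $p_i\le2^*$ are said to \emph{converge} to
$(g,V,K,p)$ if $p_i\to p$, the coefficients converge in $C^\infty_{\rm loc}$ (in
$C^2_{\rm loc}$ for $K_i$), and \eqref{eq:decay} holds with rates and constants
independent of $i$. In case (B) we also require $K_i=1$ and $V_i=c_nR_{g_i}$.
The link metrics may vary, and we write $\ka_{j,i}$ for the corresponding
exponents.

\begin{theorem}{\bf(Compactness)}\label{t:compact}
Let $u_i$ be solutions of \eqref{eq:main} for data converging to admissible data
with mass matrix $A$. Then $u_i$ is bounded in $H^1(M)\cap L^\infty(M)$, and a
subsequence satisfies one of the following alternatives.
\begin{itemize}
\item[(a)] $u_i$ converges in $H^1(M)\cap C^2_{\rm loc}(M)$ to a solution of the
limit problem, and
$C^{-1}e^{-\ka_{j,i}t}\le u_i\le Ce^{-\ka_{j,i}t}$ on each $E_j$.
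\item[(b)] $u_i\to0$ locally uniformly, and there is a nonempty set $S$ with
$\lambda_S=0$ such that exactly one profile escapes along each end in $S$ and
none along the other ends.
\end{itemize}
In particular, if $A$ is non-resonant, the set of solutions of \eqref{eq:main}
is compact.
\end{theorem}

Fix $0<\gamma<\min_j\ka_j$ and let $X$ be the space of continuous functions with
finite norm $\|u\|_X=\sup e^{\gamma t}|u|$. The solutions of \eqref{eq:main} are
the nonzero fixed points of the compact map $\cT u=L^{-1}(Ku_+^{p-1})$ of $X$.
If $A$ is non-resonant they lie in an annulus $\{C^{-1}<\|u\|_X<C\}$, and we
denote by $d$ the Leray-Schauder degree of $Id-\cT$ there.

\begin{theorem}{\bf(Existence)}\label{t:degree}
For admissible data with non-resonant mass matrix,
\begin{equation}\label{eq:degree}
d=-\sum_{S\in\Sigma}(-1)^{|S|}=\chi(\Sigma)-1 .
\end{equation}
Hence \eqref{eq:main} has a solution whenever the Euler characteristic
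$\chi(\Sigma)$ is not $1$. It has at least $|\chi(\Sigma)-1|$ solutions if all
of them are nondegenerate.
\end{theorem}

The degree thus depends neither on $p$ nor on $K$, and symmetry breaking of the
profiles does not affect it. If all the masses $A_{jj}$ are positive, then
$d=-1$. If exactly $l$ of them are negative and $A_{jj'}^2>A_{jj}A_{j'j'}$ for
any two of these, then $d=l-1$. The next result shows that the hypotheses cannot
be relaxed and that the formula has a wide range of values.

\begin{theorem}{\bf(Sharpness)}\label{t:sharp}
Consider admissible data of type {\rm(B)} such that no link is Einstein.
\begin{itemize}
\item[(i)] If $A$ is resonant, alternative {\rm(b)} occurs for some sequence of
metrics converging to $g$.
\item[(ii)] Every integer $d$ with $\min\{-1,2-k\}\le d\le k-1$ is the degree of
non-resonant metrics which equal $g$ outside a compact set and are arbitrarily
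close to $g$, uniformly with all derivatives.
\item[(iii)] Theorem \ref{t:compact} becomes false if $\tau_j=2\ka_j$ is allowed
in the definition of convergence.
\end{itemize}
\end{theorem}

For \eqref{eq:ckn} the matrix is
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which is resonant.
The signs of $\Delta K(0)$ and $\Delta\tilde K(0)$ then take the place of those
of the masses. In this way \eqref{eq:degree} yields the formula of \cite{FS}
also at the exponent $2^*$ in dimension three.

\begin{theorem}\label{t:ckn}
Let $n=3$, $p=6$, $1/3<\ka<1/2$, and let $K$ satisfy \eqref{eq:FS}. Then the set
of positive finite energy solutions of \eqref{eq:ckn} is compact and has degree
$-\frac12(\sgn\Delta K(0)+\sgn\Delta\tilde K(0))$.
\end{theorem}

On a closed manifold of positive Yamabe constant, not conformal to the round
sphere, the solutions of the Yamabe equation form a compact set of degree $-1$
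if $n\le24$ \cite{Sch,LZ,Dr,Ma,LiZh,KMS}. Compactness can fail for $n\ge25$
\cite{Br,BM}. With conical points there may be no solution at all, as Viaclovsky
\cite{Vi} showed for certain four dimensional orbifolds. A minimizer exists if
the Yamabe constant is smaller than the local one \cite{AB,ACM}, a condition
verified in \cite{FM} for generic metrics with strictly stable Einstein links.
The results we know of that go beyond minimization concern dimension four and
links $\Sp^3/\Gamma$, where the profile is the standard bubble. Ju and
Viaclovsky \cite{JV} prove a compactness theorem and compute the
$U(2)$-invariant degree of LeBrun's orbifolds. Freguglia, Malchiodi and Malizia
\cite{FMM} obtain a solution by min-max when there are at least two conical
points and all links are $\Sp^3/\mathbb Z_2$. They remark that other dimensions
and other links call for new tools; Theorems \ref{t:compact} and \ref{t:degree}
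address these cases. For Hardy potentials at the exponent $2^*$ see \cite{Sm}
and, for several poles, \cite{FT}. The equation
$-\Delta v-\sum\lambda_j|x-a_j|^{-2}v=v^5$ of \cite{FT} in $\R^3$, with
$\lambda_j>0$ and $\sum\lambda_j<1/4$, falls under (C).

Sums over the definite submatrices of an interaction matrix go back to
\cite{BLR,BCCH,Li}, where they are derived from expansions around explicit
bubbles. We replace such expansions by three observations. A positive
supersolution grows at most like $e^{\ka_jt}$, so that by \eqref{eq:rate} the
error in the Pohozaev identity on a cross-section is controlled by the size of
the solution on that cross-section. The method of moving planes shows that the
outermost limit on an end decays in both directions, and together these two
facts exclude towers. Finally, a small source term creates groups of solutions
labelled by $\Sigma$, whose indices can be found by inclusion and exclusion
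without knowing the solutions. For $p=2^*$ we also rely on the known analysis of
blow-up at smooth points and on the positive mass theorem, which are stated as
Theorems \ref{t:interior} and \ref{t:pmt}.

\begin{remark}
A general four dimensional orbifold point has $\tau=2=2\ka$. It is therefore not
covered here, and our theorems do not contain those of \cite{JV,FMM}. We also
make no claim of non-existence when $\chi(\Sigma)=1$.
\end{remark}

Section 2 contains the growth estimates and the Pohozaev identity, and Section 3
the blow-up analysis on the ends. Theorem \ref{t:compact} is proved in Section 4
and Theorem \ref{t:degree} in Section 5. Section 6 gives the proofs of Theorems
\ref{t:sharp} and \ref{t:ckn}. The linear theory and the positivity of the mass
at smooth points are treated in the Appendix.

\section{A Pohozaev-type identity}

Fix a point $o\in M_0$ and a smooth function $f\ge0$, $f\not\equiv0$, supported
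in the interior of $M_0$. Put $G_0=L^{-1}f>0$. To compute the degree we shall
need the more general equation
\begin{equation}\label{eq:gen}
Lu=e^{\eta}Ku^{p-1}+sf,\qquad u>0,\qquad u\in H^1(M).
\end{equation}
Here $s\ge0$, and $\eta$ is a smooth function that vanishes on $M_0$. On each
end it depends only on $t$, is constant for large $t$, and satisfies
$0\le\eta'\le\theta$. By standard regularity theory, solutions are of class
$C^2$ and tend to zero at infinity, and $u\ge sG_0$ by the maximum principle. In
this section we assume
\begin{equation}\label{eq:Lambda}
e^\eta Ku^{p-2}\le\Lambda .
\end{equation}
Constants may depend on $\Lambda$, $\theta$ and the data, and are uniform along
convergent sequences of data. Since $sf/u\le f/G_0$, the function $u$ solves a
linear equation with bounded potential and satisfies Harnack's inequality on
unit balls.

We work on one end, drop its index, and set
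\[
m(t)=\int_Zu(t,\cdot)\,\phi\,dv_h,\qquad\rho=m'/m .
\]
The Harnack and Schauder estimates give
\begin{equation}\label{eq:harnack}
C^{-1}m(t)\le u\le Cm(t),\qquad|\n u|+|\n^2u|\le Cm(t).
\end{equation}
In particular $\rho$ is bounded, and by \eqref{eq:decay}
\begin{equation}\label{eq:ode}
m''=\ka^2m-\int_Ze^\eta Ku^{p-1}\phi\,dv_h+O(e^{-\tau t}m).
\end{equation}

\begin{lemma}\label{l:growth}
{\rm(i)} For $t\ge r\ge0$,
\[
C^{-1}e^{-\ka(t-r)}\le m(t)/m(r)\le Ce^{\ka(t-r)} .
\]
The same holds for positive solutions of $Lu=0$ on the end.

{\rm(ii)} There are $\delta_0,r_0>0$ with the following property. If $\eta=0$ on
the end, $r\ge r_0$, and $u\le\delta_0$ on $\{t\ge r\}$, then
$m(t)\le Ce^{-\ka(t-r)}m(r)$ for $t\ge r$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:ode}, for both choices of sign,
\[
\rho'\le\ka^2-\rho^2+Ce^{-\tau t}\le2\ka(\ka\mp\rho)+Ce^{-\tau t}.
\]
As $\rho$ is bounded, integration gives $\pm\int_r^t\rho\le\ka(t-r)+C$.

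(ii) Choose $\delta_0$ and $r_0$ so that \eqref{eq:ode} gives
$m''\ge\frac14\ka^2m$ for $t\ge r$. Since $m$ is bounded, $\rho\le0$ and
$m(t)\le m(r)e^{-\ka(t-r)/2}$. Inserting this in \eqref{eq:ode} we get
$\rho'\ge\ka^2-\rho^2-Ce^{-\e(t-r)}$ for some $\e>0$. Hence
$(\log(\ka-\rho))'\le-(\ka+\rho)+Ce^{-\e(t-r)}$, and so
$\int_r^t(\ka+\rho)\le C$.
\end{proof}

Let $\nu$ be the unit normal to $\{t\}\times Z$ pointing to infinity, and define
\[
B=\Big(\frac12|\n u|^2+\frac12Vu^2-\frac1pe^\eta Ku^p\Big)g-du\otimes du,
\qquad\cP_u(t)=\int_{\{t\}\times Z}B(\partial_t,\nu).
\]

\begin{theorem}\label{t:poho}
For $0\le t_1<t_2$,
\begin{equation}\label{eq:poho}
\cP_u(t_2)-\cP_u(t_1)=\int_{\{t_1<t<t_2\}}\frac12u^2\partial_tV
-\frac1pu^p\partial_t(e^\eta K)+\frac12\langle B,\mathcal L_{\partial_t}g\rangle.
\end{equation}
\end{theorem}

\begin{proof}
On the end the equation gives $\Div B=\frac12u^2dV-\frac1pu^pd(e^\eta K)$. Apply
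the divergence theorem to $B(\partial_t,\cdot)$.
\end{proof}

\begin{corollary}\label{c:tail}
We have $\cP_u(t)\ge-Ce^{-\tau t}m(t)^2$. If $\eta=0$ on the end, then
$|\cP_u(t)|\le Ce^{-\tau t}m(t)^2$.
\end{corollary}

\begin{proof}
By \eqref{eq:harnack}, $\cP_u(t)\to0$ as $t\to\infty$. By \eqref{eq:decay},
\eqref{eq:Lambda} and \eqref{eq:harnack}, the integrand in \eqref{eq:poho} is
$-\frac1p\eta'e^\eta Ku^p+O(e^{-\tau t}m^2)$, and $\eta'\ge0$. Lemma
\ref{l:growth}(i) and \eqref{eq:rate} give
\[
\int_t^\infty e^{-\tau r}m(r)^2\,dr\le\frac{C}{\tau-2\ka}\,e^{-\tau t}m(t)^2 .
\qedhere
\]
\end{proof}

We write $\cP^0_w$ for the same boundary integral without the term in $K$. If
$w=(xe^{\ka t}+ye^{-\ka t})\phi+O(e^{-(\ka+\e)t})$ together with first
derivatives, then a direct computation using \eqref{eq:rate} shows that
\begin{equation}\label{eq:xy}
\lim_{t\to\infty}\cP_w^0(t)=\ka xy .
\end{equation}

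\section{Blow-up analysis on the ends}

Throughout this section $u_i$ solves \eqref{eq:gen}, with $s=s_i$ and
$\eta=\eta_i$, for a convergent sequence of data whose limit satisfies
\eqref{eq:decay}--\eqref{eq:rate}. We assume \eqref{eq:Lambda} with $\Lambda$
and $\theta$ independent of $i$, and we pass to subsequences freely. By Lemmas
\ref{l:linear} and \ref{l:growth}(i),
$G_0=b_je^{-\ka_jt}\phi_j+o(e^{-\ka_jt})$ on $E_j$ with $b_j>0$.

\begin{lemma}\label{l:core}
Suppose $u_i(o)\to0$. Then $s_i/u_i(o)\to\sigma\in[0,\infty)$ and
\[
\frac{u_i}{u_i(o)}\to w=\sum_{j=1}^kx_jG_j+\sigma G_0
\quad\text{in }C^1_{\rm loc}(M),
\]
where $x_j\ge0$ and $(x,\sigma)\ne0$. Moreover $x_j(Ax+\sigma b)_j\ge0$, with
equality if $\eta_i=0$ on $E_j$ for all $i$.
\end{lemma}

\begin{proof}
The quotient $s_i/u_i(o)$ is bounded because $u_i\ge s_iL_i^{-1}f$. By Harnack's
inequality $u_i/u_i(o)$ is locally bounded. As $\eta_i\le\theta t$, the
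nonlinear term disappears in the limit, so that $Lw=\sigma f$, $w>0$ and
$w(o)=1$. By Lemma \ref{l:growth}(i), $w=O(e^{\ka_jt})$ on $E_j$, and Lemma
\ref{l:linear} gives the representation of $w$. The coefficient of
$e^{-\ka_jt}\phi_j$ in $w$ is $(Ax+\sigma b)_j$. Divide the inequality of
Corollary \ref{c:tail} by $u_i(o)^2$ and let $i\to\infty$ for fixed $t$. We
obtain $\cP_w^0(t)\ge-Ce^{(2\ka_j-\tau_j)t}$, and a two-sided bound if
$\eta_i=0$ on $E_j$. Now let $t\to\infty$ and use \eqref{eq:xy}.
\end{proof}

For the rest of the section $\eta_i=0$, so that the $u_i$ are uniformly bounded.
We again fix an end and write $L_\infty=-\partial_t^2-\Delta_h+V_\infty$ and
$K_\infty$ for the limit operator and coefficient on $\R\times Z$.

\begin{lemma}\label{l:neck}
For every $\e>0$ there are $\delta,r>0$ such that, for all large $i$,
\[
t\ge r\ \text{ and }\ m_i(t)\le\delta\quad\Longrightarrow\quad
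\big||\rho_i(t)|-\ka\big|<\e .
\]
\end{lemma}

\begin{proof}
Otherwise the conclusion fails along a subsequence at points $t_i\to\infty$ with
$m_i(t_i)\to0$. The functions $u_i(t_i+\cdot,\cdot)/m_i(t_i)$ converge to a
positive solution of $L_\infty w=0$ on $\R\times Z$. Its component along $\phi$
is a combination of $e^{\pm\ka t}$, so $w=O(e^{\ka|t|})$ by \eqref{eq:harnack}.
The components along the higher eigenfunctions must then vanish, that is
$w=(xe^{\ka t}+ye^{-\ka t})\phi$. Corollary \ref{c:tail} gives
$\ka xy=\cP_w^0(0)=0$. Hence $|\rho_i(t_i)|\to\ka$, a contradiction.
\end{proof}

\begin{lemma}\label{l:planes}
Let $U$ be a bounded positive solution of $L_\infty U=K_\infty U^{p-1}$ on
$\R\times Z$ with $U\le\delta_0$ for $t\ge0$. Then $U$ is even with respect to
some cross-section $\{t=\ell\}$ and decays exponentially as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
As in Lemma \ref{l:growth}(ii), $U$ decays exponentially as $t\to+\infty$. Also
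$|\n U|\le CU$. We use the integral form of the method of moving planes, as in
\cite{Te}. Put $U_\ell(t,z)=U(2\ell-t,z)$ and
$D_\ell=\{t>\ell,\ U>U_\ell\}$. On $D_\ell$ we have $|\n U_\ell|\le CU$, so
$\psi=(U-U_\ell)1_{D_\ell}$ belongs to $H^1$. Testing the equation for
$U-U_\ell$ with $\psi$, and using the coercivity of $L_\infty$ and the Sobolev
and H\"older inequalities, we find
\[
c\|\psi\|_{L^p}^2\le\int_{D_\ell}U^{p-2}\psi^2
\le\|U\|_{L^p(D_\ell)}^{p-2}\|\psi\|_{L^p}^2 .
\]
Thus either $D_\ell=\emptyset$ or $\|U\|_{L^p(D_\ell)}\ge c'>0$. It follows that
$D_\ell$ is empty for large $\ell$. Let
$\ell_0=\sup\{\ell:D_\ell\ne\emptyset\}$.

If $\ell_0$ is finite, then $U_{\ell_0}\ge U$ for $t>\ell_0$, and by the strong
maximum principle either $U_{\ell_0}\equiv U$ or the inequality is strict. In
the second case dominated convergence gives $\|U\|_{L^p(D_\ell)}\to0$ as
$\ell\to\ell_0$, which contradicts the definition of $\ell_0$. So $U$ is even
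with respect to $\{t=\ell_0\}$.

If $\ell_0=-\infty$, then $U$ is non-increasing in $t$, and as $t\to-\infty$ it
converges to a positive solution $v$ of
$-\Delta_hv+V_\infty v=K_\infty v^{p-1}$ on $Z$. By Theorem \ref{t:poho},
$\cP_U$ is constant. Its limit at $+\infty$ is $0$ and its limit at $-\infty$ is
$(\frac12-\frac1p)\int_ZK_\infty v^p>0$, which is absurd.
\end{proof}

\begin{proposition}\label{p:ends}
After passing to a subsequence there is a set $S\subset\{1,\dots,k\}$ with the
following properties.
\begin{itemize}
\item[(i)] If $j\notin S$, then $u_i\le Cu_i(o)e^{-\ka_{j,i}t}$ on $E_j$.
\item[(ii)] If $j\in S$, there are $T_i\to\infty$ such that
$u_i(T_i+\cdot,\cdot)$ converges in $C^2_{\rm loc}$ to a profile, and
$u_i\le C_\e e^{-(\ka_j-\e)|t-T_i|}$ on $E_j$ for every $\e>0$ and large $i$.
\item[(iii)] If $S\neq\emptyset$, then $u_i(o)\to0$. Whenever $u_i(o)\to0$, the
vector $x$ of Lemma \ref{l:core} satisfies
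\begin{equation}\label{eq:balance}
x_j>0\ \text{ for }j\in S,\qquad x_j=0\ \text{ for }j\notin S,\qquad
A_Sx_S=-\sigma b_S .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
On a given end let $T_i$ be the largest $t$ with
$\max_Zu_i(t,\cdot)\ge\delta_0$, and $T_i=0$ if there is none. We may assume
that $T_i$ is bounded or tends to infinity, and we let $S$ be the set of ends of
the second kind. Lemma \ref{l:growth}(ii) and Harnack's inequality give (i).

Let $T_i\to\infty$. Then $u_i(T_i+\cdot,\cdot)$ converges to a function $U$ as
in Lemma \ref{l:planes}, which is therefore a profile. For $t\ge T_i$ the bound
in (ii) follows from Lemma \ref{l:growth}(ii). Given $0<\e<\ka$, take $\delta$
and $r$ from Lemma \ref{l:neck}. Since $U$ decays at $-\infty$, there is $a>0$
such that $m_i(T_i-a)<\delta$ and $\rho_i(T_i-a)>0$ for large $i$. As $t$
decreases from $T_i-a$ to $r$, the function $\rho_i$ cannot vanish while
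$m_i\le\delta$, and $m_i$ decreases while $\rho_i>0$. Consequently
\begin{equation}\label{eq:rho}
\rho_i\ge\ka-\e\quad\text{on }[r,T_i-a].
\end{equation}
With Harnack's inequality this proves (ii) and shows that $u_i(o)\to0$.

If $u_i(o)\to0$, then $w$ is bounded on the ends not in $S$ by (i), and
unbounded on those in $S$ by \eqref{eq:rho}. Now \eqref{eq:balance} follows from
Lemma \ref{l:core}.
\end{proof}

\section{A-priori estimates}

It remains to establish \eqref{eq:Lambda}. We begin with subcritical exponents.

\begin{proposition}\label{p:sub}
If $p<2^*$ and $s\le s_1$, all solutions of \eqref{eq:gen} satisfy
\eqref{eq:Lambda} with $\Lambda$ depending only on $s_1$, $\theta$ and the data.
The bound is uniform along sequences of data with a subcritical limit.
\end{proposition}

\begin{proof}
Suppose that the maximum $\Lambda_i$ of $e^{\eta_i}K_iu_i^{p_i-2}$, attained at
$\xi_i$, tends to infinity. The gradient of $\log(e^{\eta_i}K_i)$ is uniformly
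bounded, and $\eta_i=0$ near the support of $f$. Hence the functions
$u_i(\exp_{\xi_i}(\Lambda_i^{-1/2}\,\cdot))/u_i(\xi_i)$ converge to a positive
solution of $-\Delta v=v^{p-1}$ in $\R^n$. By \cite{GS} there is no such
solution.
\end{proof}

For $p=2^*$ we use the notion of mass at a smooth point $\xi$. Let $H>0$ solve
$LH=a\delta_\xi$ near $\xi$, with $a>0$, and suppose $n=3$ or $V=c_nR_g$. We say
that $H$ \emph{has a mass} if $H^{4/(n-2)}g$ is asymptotically flat of order
greater than $(n-2)/2$ near $\xi$, and we then mean its ADM mass. For $n=3$ this
is always the case, and the mass is a positive multiple of the constant term in
the expansion of $H$ at $\xi$. Adding to $H$ a smooth local solution $v$ of
$Lv=0$ changes the mass by a positive multiple of $v(\xi)$.

\begin{theorem}[\cite{LZ,Ma,LiZh,KMS}]\label{t:interior}
Let $(M_i,g_i,\xi_i)$ be complete pointed manifolds of uniformly bounded
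geometry converging smoothly to $(N,g,\xi)$, and let $p_i\le2^*$, $p_i\to2^*$.
Assume either that $V_i=c_nR_{g_i}$ and $K_i=1$, or that $n=3$, that $V_i$,
$K_i$, $1/K_i$ are uniformly bounded in $C^2$, and that $V_i\to V$. Let $u_i>0$
solve $L_iu_i=K_iu_i^{p_i-1}$ and tend to zero at infinity, and let
$u_i(\xi_i)=\max u_i\to\infty$.
\begin{itemize}
\item[(i)] If $n\ge6$, the Weyl tensor of $g$ vanishes at $\xi$.
\item[(ii)] If $n\le24$, a subsequence of $u_i(\xi_i)u_i$ converges in
$C^2_{\rm loc}$ on a punctured ball around $\xi$ to a positive solution of
$LH=a\delta_\xi$, $a>0$. The function $H$ has a mass, and this mass is not
positive.
\end{itemize}
\end{theorem}

This is the part of the compactness proofs that precedes the use of the positive
mass theorem: see \cite{LZ} for $n=3$, \cite{Ma,LiZh} for (i), and \cite{KMS}
for (ii). In these papers the manifold is closed, but the analysis of an
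isolated blow-up point (simplicity, Weyl vanishing, sign of the Pohozaev
integral) is carried out on a ball. Closedness serves only to select finitely
many concentration points of $u_i$, and a closest pair among them, in the proof
that blow-up points are isolated. The same selection is available here, because
the geometry is bounded and $u_i$ tends to zero at infinity.

\begin{proposition}\label{p:sup}
Under the assumptions of Theorem \ref{t:compact}, $u_i$ is bounded in
$L^\infty(M)$.
\end{proposition}

\begin{proof}
Case (A) is Proposition \ref{p:sub}. In the other cases suppose
$u_i(\xi_i)=\max u_i\to\infty$. The pointed limit $N$ is either $M$ or a
cylinder $\R\times Z_j$, and in both cases it satisfies
\eqref{eq:decay}--\eqref{eq:rate}. If the Weyl tensor vanishes nowhere, Theorem
\ref{t:interior}(i) gives a contradiction. Otherwise $n\le24$; let $H$ and $a$
be as in Theorem \ref{t:interior}(ii).

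Let $\Gamma_i$ be the decaying Green's function of $L_i$ with pole $\xi_i$. By
uniform coercivity, $\Gamma_i$ converges to the decaying Green's function
$\Gamma$ of $L$ on $N$. Given $\e>0$, on any sufficiently small sphere around
$\xi_i$ we have $u_i(\xi_i)u_i\ge(1-\e)a\Gamma_i$ for large $i$. By the maximum
principle this inequality holds outside the sphere as well. Hence $H-a\Gamma$ is
a smooth nonnegative solution near $\xi$. So $\Gamma$ has a mass, and this mass
is not positive. By Lemma \ref{l:mass}, $V\equiv c_nR_g$ on $N$ and the links of
$N$ are round spheres. This is excluded by (B) and (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compact}]
By Proposition \ref{p:sup} we may apply Proposition \ref{p:ends} with $s_i=0$.
Its estimates and \eqref{eq:harnack} give the bound in $H^1$. If $u_i(o)$ stays
away from zero, then $S=\emptyset$, and (a) follows from Proposition
\ref{p:ends}(i), Lemma \ref{l:growth}(i) and elliptic estimates. If
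$u_i(o)\to0$, then $\sigma=0$ and $x\ne0$. By \eqref{eq:balance}, $S$ is not
empty and $A_S$ has a positive null vector. Hence $\lambda_S=0$ and (b) holds.
\end{proof}

\section{Leray-Schauder degree}

Choose $\gamma'$ with $\gamma<\gamma'<\min\{(p-1)\gamma,\ka_1,\dots,\ka_k\}$.
By Lemma \ref{l:linear}(i) and interior estimates, $\cT$ maps bounded subsets of
$X$ to sets on which $e^{\gamma't}(|u|+|\n u|)$ is bounded. Thus $\cT$ is
compact, and it depends continuously on the data. Since $\cT'(0)=0$, the origin
is an isolated fixed point of index $1$.

The matrix $A$ does not depend on $p$. By Theorem \ref{t:compact} and homotopy
invariance, $d$ does not change if we lower $p$. Hence \emph{we assume in this
section that $p<2^*$ and that $A$ is non-resonant}.

Fix $\theta>(p-2)\max_j\ka_j$ and a smooth function $\zeta:\R\to[0,1]$ with
$\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. For
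$J\subset\{1,\dots,k\}$ and $\mu\ge0$ let
\[
\eta_{J,\mu}(t)=\theta\int_0^t\zeta(r)\zeta(\mu-r)\,dr\quad\text{on }E_j,\ j\in J,
\]
and let $\eta_{J,\mu}=0$ on $M_J:=M_0\cup\bigcup_{j\notin J}E_j$. Put
\[
\cT_{s,J,\mu}u=L^{-1}\big(e^{\eta_{J,\mu}}Ku_+^{p-1}+sf\big),\qquad
\cT_s=\cT_{s,J,0}=\cT+sG_0 .
\]
The nonzero fixed points of these maps are the solutions of \eqref{eq:gen}. If
the fixed points of a map $\cT_*$ in an open set $\mathcal O\subset X$ form a
bounded set and none lies on $\partial\mathcal O$, we write
$\deg(\cT_*,\mathcal O)$ for the degree of $Id-\cT_*$ on the intersection of
$\mathcal O$ with a large ball. The use of a source term to destroy all
solutions is classical, see \cite{dFLN}.

\begin{lemma}\label{l:source}
The fixed points of $\cT_{s,J,\mu}$ are bounded in $X$, uniformly for $(s,\mu)$
in compact subsets of $(0,\infty)\times[0,\infty)$. For every $s>0$ we have
$\deg(\cT_s,X)=0$, and if $J\ne\emptyset$ then $\cT_{s,J,\mu}$ has no fixed
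point for large $\mu$.
\end{lemma}

\begin{proof}
For bounded $\mu$ we may absorb $e^{\eta_{J,\mu}}$ into $K$. Proposition
\ref{p:sub} then allows us to apply Proposition \ref{p:ends}. Since
$u(o)\ge sG_0(o)$, the set $S$ is empty, and the bound follows.

A fixed point of $\cT_s$ satisfies $Lu\ge K(sG_0)^{p-2}u$. For large $s$ this is
impossible, as $K(sG_0)^{p-2}$ exceeds the first Dirichlet eigenvalue of $L$ on
a fixed ball. Homotopy invariance gives $\deg(\cT_s,X)=0$ for all $s>0$.

Finally let $j\in J$. At $t=\mu-1$ on $E_j$, a fixed point of $\cT_{s,J,\mu}$
satisfies
\[
e^{\eta_{J,\mu}}Ku^{p-2}\ge cs^{p-2}e^{(\theta-(p-2)\ka_j)\mu}.
\]
For large $\mu$ this contradicts Proposition \ref{p:sub}.
\end{proof}

The next estimate is the place where negative definiteness is used.

\begin{lemma}\label{l:small}
There are $\delta_1,C_1>0$ with the following property. If $J\in\Sigma$,
$0\le s\le1$, $\mu\ge0$, and $u$ is a fixed point of $\cT_{s,J,\mu}$ with
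$u\le\delta_1$ on $M_J$, then $u\le C_1s$ on $M_J$.
\end{lemma}

\begin{proof}
Otherwise there are $J\in\Sigma$ and positive fixed points $u_i$, with
parameters $s_i,\mu_i$, such that $\sup_{M_J}u_i\to0$ and
$s_i/\sup_{M_J}u_i\to0$. By Proposition \ref{p:sub}, \eqref{eq:Lambda} holds
uniformly, even if $\mu_i$ is unbounded. Lemma \ref{l:growth}(ii) and Harnack's
inequality give $\sup_{M_J}u_i\le Cu_i(o)$. Therefore Lemma \ref{l:core} applies
with $\sigma=0$ and yields a vector $x\neq0$, supported in $J$, with
$x_j(Ax)_j\ge0$ for all $j$. Then $J\ne\emptyset$ and
$\langle A_Jx_J,x_J\rangle\ge0$, contrary to $J\in\Sigma$.
\end{proof}

By Theorem \ref{t:compact} we can fix $0<\delta<\min\{\delta_0,\delta_1\}$ and
$C_2$ such that all solutions of \eqref{eq:main} lie in
\[
\Omega=\{u\in X:\ u(o)>\delta,\ \|u\|_X<C_2\}.
\]
Then $\deg(\cT_s,\Omega)=d$ for small $s$. We also introduce the open sets
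\[
\cV_J=\Big\{u\in X:\ \sup_{M_J}|u|<\delta\Big\}.
\]
They are disjoint from $\Omega$, and $\cV_J\cap\cV_{J'}=\cV_{J\cap J'}$.

\begin{lemma}\label{l:groups}
For all small $s>0$ the following hold.
\begin{itemize}
\item[(i)] Every fixed point of $\cT_s$ lies in $\Omega$ or in some $\cV_J$ with
$J\in\Sigma$.
\item[(ii)] If $J\in\Sigma$, no fixed point of $\cT_s$ lies on $\partial\cV_J$.
Moreover $\deg(\cT_s,\cV_\emptyset)=1$, and $\deg(\cT_s,\cV_J)=0$ if
$J\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u_i$ be fixed points with $s_i\to0^+$, and apply Proposition
\ref{p:ends}. If $u_i(o)$ stays away from zero, a subsequence converges in $X$
to a solution of \eqref{eq:main}, and so lies in $\Omega$. If $u_i(o)\to0$, then
$u_i\to0$ uniformly on $M_S$, and it suffices to show that $S\in\Sigma$. Suppose
$S\ne\emptyset$ and multiply $A_Sx_S=-\sigma b_S$ by the positive eigenvector of
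$A_S$. We obtain $\lambda_S\le0$, and non-resonance gives $\lambda_S<0$.

(ii) Let $s\le1$ and $C_1s<\delta$. By Lemma \ref{l:small}, no map
$\cT_{s,J,\mu}$ has a fixed point on $\partial\cV_J$. If $J\ne\emptyset$, we
increase $\mu$ until there is no fixed point, and Lemma \ref{l:source} gives
degree $0$. If $J=\emptyset$, we decrease $s$ to zero. The fixed points in
$\cV_\emptyset$ remain bounded by Lemma \ref{l:growth}(ii), and for $s=0$ the
only one is the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:degree}]
Fix a small $s>0$. For $S\in\Sigma$ let $\iota_S$ be the degree of $\cT_s$ on
the open set $\cV_S\setminus\bigcup_{J\subsetneq S}\overline{\cV_J}$. These sets
are pairwise disjoint. By Lemma \ref{l:groups}(ii), each fixed point in $\cV_J$,
$J\in\Sigma$, belongs to exactly one of them, with $S\subset J$. Therefore
\[
\iota_\emptyset=1,\qquad\sum_{S\subset J}\iota_S=0\quad
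\text{for }\emptyset\neq J\in\Sigma .
\]
Since $\Sigma$ is closed under taking subsets, induction on $|S|$ gives
$\iota_S=(-1)^{|S|}$. By Lemmas \ref{l:source} and \ref{l:groups}(i),
\[
0=\deg(\cT_s,X)=d+\sum_{S\in\Sigma}(-1)^{|S|}.
\]
This is \eqref{eq:degree}. The last assertion holds because a nondegenerate
solution has index $\pm1$.
\end{proof}

\section{Crossing the resonances}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
We first show that the diagonal of $A$ can be prescribed. As $h_j$ is not
Einstein, Lemma \ref{l:cone} and \eqref{eq:firstvar} provide a compactly
supported symmetric tensor $q_j$ on $\R\times Z_j$ along which the first
variation of $Q(e^{\ka_jt}\phi_j,e^{\ka_jt}\phi_j)$ is $-1$. For $a$ in a
bounded subset of $\R^k$ and large $T$, let
\[
g_{T,a}=g+a_je^{-2\ka_jT}q_j(\cdot-T)\quad\text{on }E_j,\qquad
g_{T,a}=g\quad\text{on }M_0 .
\]
These metrics are admissible of type (B). Denote their forms, operators and mass
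matrices by $Q'$, $L'$, $A'$, and put $F_j=(Q'-Q)(G_j,\cdot)$. Since
$G_l'=G_l-L'^{-1}F_l$, formula \eqref{eq:var} reads
\[
A'_{jl}-A_{jl}=-(Q'-Q)(G_j,G_l)+\langle F_j,L'^{-1}F_l\rangle .
\]
Let $T\to\infty$. By \eqref{eq:Gj}, $F_j\to0$ in $H^{-1}$, and the first term on
the right tends to $a_j$ if $j=l$ and to $0$ otherwise. Hence
\begin{equation}\label{eq:shift}
A'\to A+\diag(a).
\end{equation}
The same formula shows that $A'$ is smooth in $a$ and that its differential at
$a=0$ tends to the map $a\mapsto\diag(a)$.

(i) Each $\lambda_S$ is a smooth function of $a$. As $T\to\infty$, its gradient
at $a=0$ tends to the vector formed by the squared entries of the unit positive
eigenvector of $A_S$, whose support is $S$. Fix $T$ so large that these
gradients are nonzero and pairwise non-parallel. If $A$ is resonant, there are
then segments arbitrarily close to $a=0$ along which exactly one $\lambda_S$
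changes sign. By \eqref{eq:degree} the degrees at the two endpoints differ. So
the solutions for small $|a|$ are not contained in a fixed annulus of $X$, and
(b) must occur.

(ii) By \eqref{eq:shift} it suffices to choose the diagonal of $A$ so that the
matrix is non-resonant and $\chi(\Sigma)-1=d$. If $-1\le d\le k-1$, give $d+1$
diagonal entries a small negative value and the others the value $1$. Then
$\Sigma$ consists of $d+1$ points. If $d=-l$ with $1\le l\le k-2$, put
$A_{11}=A_{22}=-D$ and $A_{jj}=-c_j/D$ for $3\le j\le l+2$, where
\[
\max\{A_{1j}^2,A_{2j}^2\}<c_j<A_{1j}^2+A_{2j}^2,
\]
and give the remaining diagonal entries the value $1$. For large $D$ the blocks
indexed by $\{1,2\}$, $\{1,j\}$, $\{2,j\}$ are negative definite, while those
indexed by $\{1,2,j\}$ and $\{j,j'\}$, $j,j'\ge3$, have a positive eigenvalue.
So $\Sigma$ is a graph with $l+2$ vertices and $2l+1$ edges, and
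$\chi(\Sigma)-1=-l$.

(iii) By (ii) we may assume that $A$ is non-resonant. Join by a segment two
values of $a$ which give different degrees for all large $T$. For each such $T$
the solutions along the segment are not contained in any annulus of $X$. As
$T\to\infty$ these metrics tend to $g$, and they satisfy \eqref{eq:decay} with
$\tau_j=2\ka_j$ and uniform constants. Thus neither (a) nor (b) holds for a
suitable sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ckn}]
Here $M=\R\times\Sp^2$, $t\in\R$, $\tau=2$, and $G_\pm$ are positive multiples
of $e^{\pm\ka t}$. Put $\sigma_+=\sgn\Delta\tilde K(0)$ and
$\sigma_-=\sgn\Delta K(0)$. Choose $W\in C_c^\infty(\R)$ such that
$-\int WG_\pm^2$ has the sign $\sigma_\pm$, and consider $V=\ka^2+\e W$. For
small $\e\ge0$ these data are admissible of type (C). By \eqref{eq:var}, for
small $\e>0$ the mass $A_{\pm\pm}$ has the sign $\sigma_\pm$ and tends to zero
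with $\e$, while $A_{+-}$ does not. Theorem \ref{t:degree} gives
$d=-\frac12(\sigma_++\sigma_-)$ for such $\e$. It remains to exclude alternative
(b) for solutions $u_i$ with $\e_i\ge0$, $\e_i\to0$.

In the limit $\lambda_S=0$ only if $S$ is a single end, and by symmetry we may
assume that it is the end $t\to+\infty$. By Proposition \ref{p:ends},
$u_i/u_i(o)\to x_+G_+$ with $x_+>0$, and $u_i(T_i+\cdot,\cdot)\to U$. Moreover
$u_i\le Ce^{-\ka'|t-T_i|}$ on all of $M$ for some $\ka'>1/3$. Since $\ka<1/2$,
the profile $U$ depends on $t$ only \cite{CC,Te}. Identity \eqref{eq:poho} on
the whole cylinder gives
\[
3\e_i\int_MW'u_i^2=\int_M\partial_tK\,u_i^6 .
\]
As $\int W'G_+^2=-2\ka\int WG_+^2$, for large $i$ the left-hand side is zero or
has the sign $\sigma_+$. By \eqref{eq:FS}, $|\partial_tK|\le Ce^{-2|t|}$ and
$e^{2t}\partial_tK(t,z)\to-D^2\tilde K(0)[z,z]$ as $t\to+\infty$. Since
$6\ka'>2$, dominated convergence yields
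\[
e^{2T_i}\int_M\partial_tK\,u_i^6\to
-\frac{4\pi}3\,\Delta\tilde K(0)\int_\R e^{-2t}U^6\,dt .
\]
This limit has the sign $-\sigma_+$, a contradiction.
\end{proof}

\appendix
\section{}

\begin{lemma}\label{l:linear}
Assume \eqref{eq:decay}--\eqref{eq:rate}.
\begin{itemize}
\item[(i)] For $0<\gamma<\min_j\ka_j$, $L^{-1}$ is bounded with respect to the
norm $\sup e^{\gamma t}|\cdot|$.
\item[(ii)] On an end, let $w=O(e^{\ka t})$, and let $Lw=O(e^{-(\ka+\e)t})$ with
derivatives, for some $\e>0$. Then there is $\e'>0$ such that
$w=(xe^{\ka t}+ye^{-\ka t})\phi+O(e^{-(\ka+\e')t})$ with derivatives.
\item[(iii)] The functions $G_j$ exist, are unique and positive, and
$A_{jl}=A_{lj}>0$ for $j\ne l$. If $Lw=\sigma f$ and $w=O(e^{\ka_jt})$ on each
$E_j$, then $w=\sum x_jG_j+\sigma G_0$ for some $x\in\R^k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Coercivity and local estimates give a uniform bound. On the far part of
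$E_j$ one then uses the barrier $e^{-\gamma t}\phi_j$.

(ii) By \eqref{eq:rate} and interior estimates,
$L_\infty w=O(e^{-(\ka+\e')t})$. The component of $w$ along $\phi$ solves an
ordinary differential equation, which gives the first two terms. Let
$\tilde\ka^2>\ka^2$ be the second eigenvalue on $Z$, and take
$\ka+\e'<\tilde\ka$. The $L^2(Z)$ norm $\omega(t)$ of the remaining part of $w$
is $O(e^{\ka t})$ and satisfies
$\omega''\ge\tilde\ka^2\omega-Ce^{-(\ka+\e')t}$ weakly. The maximum principle
gives $\omega=O(e^{-(\ka+\e')t})$, and we conclude by interior estimates.

(iii) Let $\psi_j$ be smooth, supported in $E_j$, and equal to
$e^{\ka_jt}\phi_j$ for $t\ge1$. By \eqref{eq:rate} and (ii), the function
$G_j=\psi_j-L^{-1}(L\psi_j)$ satisfies \eqref{eq:Gj}. Its negative part is in
$H^1$ and so vanishes by coercivity; hence $G_j>0$. Lemma \ref{l:growth}(i)
gives $A_{lj}>0$ for $l\ne j$, and Green's formula gives the symmetry.
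Uniqueness and the last assertion follow from (ii), because $L$ is injective on
$H^1$.
\end{proof}

Suppose $g$ and $V$ are changed on a compact set in such a way that
\eqref{eq:coercive} is preserved, and mark the new objects by a prime. Let
$\Gamma$ be the decaying Green's function with pole at a point $\xi$ outside
that set. Green's formula and the normalization of $\phi_j$ give
\begin{equation}\label{eq:var}
A'_{jl}-A_{jl}=-(Q'-Q)(G_j,G_l'),\qquad
(\Gamma'-\Gamma)(\xi)=-(Q'-Q)(\Gamma,\Gamma').
\end{equation}
Now let $V=c_nR_g$, let $w>0$ solve $Lw=0$ near the support of a symmetric
tensor $q$, and put $\hat g=w^{4/(n-2)}g$, $\hat q=w^{4/(n-2)}q$. By conformal
covariance and the first variation of the total scalar curvature,
\begin{equation}\label{eq:firstvar}
\frac d{ds}\Big|_{s=0}(Q_{g+sq}-Q_g)(w,w)
=-c_n\int\langle\Ric_{\hat g},\hat q\rangle_{\hat g}\,dv_{\hat g}.
\end{equation}

\begin{lemma}\label{l:cone}
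If $\ka\neq0$ and $(e^{\ka t}\phi)^{4/(n-2)}(dt^2+h)$ is Ricci flat, then $\phi$
is constant and $h$ is Einstein.
\end{lemma}

\begin{proof}
Put $\psi=(e^{\ka t}\phi)^{-2/(n-2)}$. The tensor $(n-2)\n^2\psi+\psi\Ric$,
computed in the product metric, is a multiple of that metric. Its mixed
components give $\partial_t\n_Z\psi=0$, so $\phi$ is constant. Comparing the
remaining components we get $\Ric_h=\frac{4\ka^2}{n-2}h$.
\end{proof}

\begin{theorem}[Positive mass with arbitrary ends]\label{t:pmt}
Let a complete manifold of nonnegative scalar curvature have an end which is
asymptotically flat of order greater than $(n-2)/2$, with integrable scalar
curvature. Then the ADM mass of this end is nonnegative.
\end{theorem}

For $n\le7$ this is proved in \cite{LUY,LLU}. In higher dimensions it is due to
the recent preprints \cite{BHHSZ} ($n\le19$) and \cite{BW} (all $n$), combined
with the density theorem of \cite{LLU}. The device used below of opening the
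conical points by means of Green's functions appears in \cite{DSW}. We include
the equality case, since our links are arbitrary.

\begin{lemma}\label{l:mass}
Let $(N,g,V)$ satisfy \eqref{eq:decay}--\eqref{eq:rate} and $V\le c_nR_g$, with
equality if $n>3$. Suppose that the decaying Green's function $\Gamma$ with pole
$\xi$ has a mass. Then the mass is nonnegative. If it is zero, then
$V\equiv c_nR_g$ and all links are round spheres.
\end{lemma}

\begin{proof}
Let $\Psi=\sum_jG_j$. For $\e>0$ the metric $(\Gamma+\e\Psi)^{4/(n-2)}g$ on
$N\setminus\{\xi\}$ is complete and has nonnegative scalar curvature. Theorem
\ref{t:pmt} and the limit $\e\to0$ give the first claim.

Suppose the mass is zero. The first claim also applies to small changes of the
data on compact sets not containing $\xi$, as long as its hypotheses are
preserved. If $V<c_nR_g$ somewhere, increasing $V$ slightly there would make the
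mass negative, by \eqref{eq:var}. So $V\equiv c_nR_g$. Varying the metric
instead, we deduce from \eqref{eq:var} and \eqref{eq:firstvar} that
$\hat g=\Gamma^{4/(n-2)}g$ is Ricci flat.

Take harmonic coordinates on the asymptotically flat end \cite{Ba}, cut them
off, and correct them by functions of the form $\Gamma^{-1}L^{-1}F$ with
$F\in C_c^\infty$. We obtain $\hat g$-harmonic functions $y^1,\dots,y^n$ on
$N\setminus\{\xi\}$ which are again asymptotically flat coordinates near $\xi$.
By Lemma \ref{l:linear}(ii) they converge exponentially to constants on $E_j$,
with derivatives, so that there
\[
|\n y^a|_{\hat g}=o\big(e^{2\ka_jt/(n-2)}\big)=o(\Psi/\Gamma).
\]
The function $\Psi/\Gamma$ is positive and $\hat g$-harmonic, and it is
comparable to $|y|^{2-n}$ on the asymptotically flat end. By Bochner's formula
$|\n y^a|_{\hat g}$ is subharmonic, and comparison with $1+\e\Psi/\Gamma$ gives
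$|\n y^a|_{\hat g}\le1$. Hence
\[
\Phi=\sum_a\big(1-|\n y^a|^2_{\hat g}\big)
\]
is nonnegative and superharmonic, and $\Phi\to0$ as $|y|\to\infty$. In harmonic
coordinates the ADM mass is a positive multiple of
$-\lim_{r\to\infty}\int_{|y|=r}\partial_r\Phi$. As it vanishes, the mean of
$\Phi$ over $\{|y|=r\}$ is $o(r^{2-n})$. If $\Phi$ were positive, the maximum
principle would give $\Phi\ge c\Psi/\Gamma$ for large $|y|$, a contradiction.
Thus $\Phi\equiv0$, and by Bochner's formula the $dy^a$ form a parallel
orthonormal coframe.

On $E_j$ the translates of $\hat g$, multiplied by suitable constants, converge
to $(e^{-\ka_jt}\phi_j)^{4/(n-2)}(dt^2+h_j)$. This metric is therefore flat with
trivial holonomy. By Lemma \ref{l:cone} it is the cone over a constant multiple
of $h_j$. A flat cone is a quotient of $\R^n\setminus\{0\}$ by its holonomy
group, so $Z_j$ is a round sphere.
\end{proof}

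\begin{thebibliography}{99}

\bibitem{AB} K.~Akutagawa and B.~Botvinnik.
{\em Yamabe metrics on cylindrical manifolds}.
Geom. Funct. Anal. {\bf13} (2003), 259--333.

\bibitem{ACM} K.~Akutagawa, G.~Carron and R.~Mazzeo.
{\em The Yamabe problem on stratified spaces}.
Geom. Funct. Anal. {\bf24} (2014), 1039--1079.

\bibitem{BLR} A.~Bahri, Y.~Y. Li and O.~Rey.
{\em On a variational problem with lack of compactness: the topological effect
of the critical points at infinity}.
Calc. Var. Partial Differential Equations {\bf3} (1995), 67--93.

\bibitem{Ba} R.~Bartnik.
{\em The mass of an asymptotically flat manifold}.
Comm. Pure Appl. Math. {\bf39} (1986), 661--693.

\bibitem{BCCH} M.~Ben Ayed, Y.~Chen, H.~Chtioui and M.~Hammami.
{\em On the prescribed scalar curvature problem on 4-manifolds}.
Duke Math. J. {\bf84} (1996), 633--677.

\bibitem{BHHSZ} Y.~Bi, T.~Hao, S.~He, Y.~Shi and J.~Zhu.
{\em A proof for the Riemannian positive mass theorem up to dimension 19}.
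arXiv:2603.02769.

\bibitem{Br} S.~Brendle.
{\em Blow-up phenomena for the Yamabe equation}.
J. Amer. Math. Soc. {\bf21} (2008), 951--979.

\bibitem{BM} S.~Brendle and F.~C. Marques.
{\em Blow-up phenomena for the Yamabe equation II}.
J. Differential Geom. {\bf81} (2009), 225--250.

\bibitem{BW} S.~Brendle and Y.~Wang.
{\em A dimension descent scheme for the positive mass theorem in arbitrary
dimension}. arXiv:2604.08473.

\bibitem{CW} F.~Catrina and Z.-Q. Wang.
{\em On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence
(and nonexistence), and symmetry of extremal functions}.
Comm. Pure Appl. Math. {\bf54} (2001), 229--258.

\bibitem{CC} K.~S. Chou and C.~W. Chu.
{\em On the best constant for a weighted Sobolev-Hardy inequality}.
J. London Math. Soc. {\bf48} (1993), 137--151.

\bibitem{DSW} X.~Dai, Y.~Sun and C.~Wang.
{\em Positive mass theorem for asymptotically flat manifolds with isolated
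conical singularities}. Preprint (2024).

\bibitem{dFLN} D.~G. de Figueiredo, P.-L. Lions and R.~D. Nussbaum.
{\em A priori estimates and existence of positive solutions of semilinear
elliptic equations}. J. Math. Pures Appl. {\bf61} (1982), 41--63.

\bibitem{Dr} O.~Druet.
{\em Compactness for Yamabe metrics in low dimensions}.
Int. Math. Res. Not. (2004), no.~23, 1143--1191.

\bibitem{FS1} V.~Felli and M.~Schneider.
{\em Perturbation results of critical elliptic equations of
Caffarelli-Kohn-Nirenberg type}.
J. Differential Equations {\bf191} (2003), 121--142.

\bibitem{FS} V.~Felli and M.~Schneider.
{\em Compactness and existence results for degenerate critical elliptic
equations}. arXiv:math/0306363.

\bibitem{FT} V.~Felli and S.~Terracini.
{\em Elliptic equations with multi-singular inverse-square potentials and
critical nonlinearity}.
Comm. Partial Differential Equations {\bf31} (2006), 469--495.

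\bibitem{FM} M.~Freguglia and A.~Malchiodi.
{\em Yamabe metrics on conical manifolds}. arXiv:2402.05927.

\bibitem{FMM} M.~Freguglia, A.~Malchiodi and F.~Malizia.
{\em Min-max theory and Yamabe metrics on conical four-manifolds}.
arXiv:2508.02667.

\bibitem{GS} B.~Gidas and J.~Spruck.
{\em Global and local behavior of positive solutions of nonlinear elliptic
equations}. Comm. Pure Appl. Math. {\bf34} (1981), 525--598.

\bibitem{JV} T.~Ju and J.~Viaclovsky.
{\em Conformally prescribed scalar curvature on orbifolds}. arXiv:2112.05207.

\bibitem{KMS} M.~A. Khuri, F.~C. Marques and R.~M. Schoen.
{\em A compactness theorem for the Yamabe problem}.
J. Differential Geom. {\bf81} (2009), 143--196.

\bibitem{LLU} D.~A. Lee, M.~Lesourd and R.~Unger.
{\em Density and positive mass theorems for incomplete manifolds}.
Calc. Var. Partial Differential Equations {\bf62} (2023).

\bibitem{LUY} M.~Lesourd, R.~Unger and S.-T. Yau.
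{\em The positive mass theorem with arbitrary ends}.
J. Differential Geom. {\bf128} (2024).

\bibitem{Li} Y.~Y. Li.
{\em Prescribing scalar curvature on $\Sp^n$ and related problems, II: existence
and compactness}. Comm. Pure Appl. Math. {\bf49} (1996), 541--597.

\bibitem{LiZh} Y.~Y. Li and L.~Zhang.
{\em Compactness of solutions to the Yamabe problem II}.
Calc. Var. Partial Differential Equations {\bf24} (2005), 185--237.

\bibitem{LZ} Y.~Y. Li and M.~Zhu.
{\em Yamabe type equations on three dimensional Riemannian manifolds}.
Commun. Contemp. Math. {\bf1} (1999), 1--50.

\bibitem{Ma} F.~C. Marques.
{\em A priori estimates for the Yamabe problem in the non-locally conformally
flat case}. J. Differential Geom. {\bf71} (2005), 315--346.

\bibitem{Sch} R.~M. Schoen.
{\em On the number of constant scalar curvature metrics in a conformal class}.
Pitman Monogr. Surveys Pure Appl. Math. {\bf52} (1991), 311--320.

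\bibitem{Sm} D.~Smets.
{\em Nonlinear Schr\"odinger equations with Hardy potential and critical
nonlinearities}. Trans. Amer. Math. Soc. {\bf357} (2005), 2909--2938.

\bibitem{Te} S.~Terracini.
{\em On positive entire solutions to a class of equations with a singular
coefficient and critical exponent}.
Adv. Differential Equations {\bf1} (1996), 241--264.

\bibitem{Vi} J.~Viaclovsky.
{\em Monopole metrics and the orbifold Yamabe problem}.
Ann. Inst. Fourier {\bf60} (2010), 2503--2543.

\end{thebibliography}

\end{document}
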